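# A Compensator Characterization of Point Processes without Conditional Independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The law of a point process on the half line can be recovered from its compensator. In the plane, the compensator taken in the natural filtration loses this property, and the known remedies either assume the conditional independence property (F4) or return to one-parameter martingales. We identify the missing information: it is the compensator of the incomparable pairs of jump points, each pair being located at its join. The points and pairs together form the *corner process*. For every planar point process with finite mean measure, the corner process has a unique predictable compensator in the natural two-parameter filtration. This compensator has an explicit regenerative form and determines the law. Neither (F4) nor continuity is assumed, and marks and ties are allowed. The same is true on $\mathbf R_+^d$ under a moment condition and a regularity condition that holds whenever Janossy densities exist. We also describe the bounded hazards that occur as compensators, and show that convergence of compensators implies convergence in law. In particular, the Poisson process on $\mathbf R_+^d$ is characterized by weak compensators of orders $1,\dots,d$, and order $d$ cannot be omitted.

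**Keywords and phrases:** point process, compensator, weak martingale, avoidance probability, exposed point, Volterra equation, Poisson approximation

**AMS Subject Classifications:** 60G55, 60G48.

## 1 Background and Motivation

The martingale theory of point processes on $\mathbf R_+$ rests on three facts.

- The compensator in the natural filtration exists, is unique and determines the law [8].
- The processes that occur as compensators can be described [8].
- The distance between two laws is controlled by the distance between their compensators [2, 10].

The direct analogue in the plane is the weak compensator: the rate at which a point occurs at $t$, given the points to the southwest of $t$. Compensators of this kind can be constructed very generally [6, 11], but they do not determine the law, even when they are deterministic. Ivanoff [5] asks when a planar compensator can be defined so as to exist, be unique and characterize the law.

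Three kinds of answer are known. One can treat one coordinate as time and the other as a mark, and apply Jacod's theorem (cf. [14]). This gives up the two-parameter filtration and the symmetry of the coordinates. One can embed the process in a totally ordered process on a larger space [13]; in this way Ivanoff, Merzbach and Plante [7] characterize a general point process by a family of one-parameter compensators. Finally, Ivanoff [5] stays on $\mathbf R_+^2$ and proves that the *-compensator determines the law of a strictly simple process whose filtration satisfies (F4) and whose conditional avoidance probabilities are continuous. Condition (F4) is a severe restriction: it requires incomparable regions to be independent given their common past.

We give an answer for all planar point processes, using only the natural filtration and the usual notion of predictability. The idea is to compensate the joins $x\vee y$ of incomparable jump points, marked by the pair $\{x,y\}$, along with the jump points themselves. Our main result, Theorem 6.1, states that the resulting compensator exists, is unique and characterizes the law. Under the hypotheses of [5] its second-order part is a product, which explains why one compensator is enough there.

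The problems listed at the end of [5] concern discontinuities, marks, higher dimensions and the description of all compensators. In our approach the first two need no separate treatment. Theorem 6.1 also holds for $d\ge3$, but there we need a regularity hypothesis. Theorem 7.3 addresses the last problem, for the corner compensator and bounded hazards.

Several ideas used here have precedents. Stochastic integrals over incomparable pairs are due to Wong and Zakai [15] and, for the Poisson process, Yor [16]. The need for several hazards, and their inversion by Volterra equations and Péano series, are familiar from bivariate survival analysis [3, 4]. Inclusion–exclusion over the corners of a staircase appears in the theory of Scarf complexes [1]. Our boundary of a configuration is close to the generator of a hull in [12].

In §2 we revisit the one-dimensional argument. The corner process is introduced in §3 and its compensator in §4. Conditional avoidance probabilities are studied in §5, and the main result is proven in §6. We decide which hazards give compensators in §7 and prove limit theorems in §8. Some open questions are collected in §9.

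## 2 The one-dimensional case revisited

Let $N_t$ be the restriction to $(0,t]$ of a simple point process on $\mathbf R_+$. Given the set $\alpha$ of the first $n$ jump times, let $q_\alpha$ be the law of the next one and $p_\alpha$ its survival function. Until that jump, the compensator is $\nu_\alpha(ds)=q_\alpha(ds)/p_\alpha(s-)$. The law is recovered by solving
$$p_\alpha(t)=1-\int_{(0,t]}p_\alpha(s-)\,\nu_\alpha(ds).$$

This equation holds because the path $t\mapsto N_t$ is the sum of its jumps, and these occur only at points of $N$. In the plane the path has rectangular increments elsewhere. If $N$ consists of two incomparable points $x$ and $y$, then
$$I(N_t=0)=1-I(x\le t)-I(y\le t)+I(x\vee y\le t).$$
The weak compensator gives no information about the last term. We therefore compensate all the rectangular increments of the path.

## 3 The corners of a point process on $\mathbf R_+^d$

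Let $\mathbf T=(0,\infty)^d$. Write $s\le t$ and $s\ll t$ for the weak and strict coordinatewise orders, and put $A_t=\{s\in\mathbf T:s\le t\}$ and $(s,t]=\{u:s\ll u\le t\}$.

A *configuration* $\omega$ is a counting measure on the product of $\mathbf T$ with a standard Borel mark space, having finitely many points in each $A_t$. Points may share coordinates or coincide. We write $\omega_t$ and $\omega_{t-}$ for the restrictions to $\{x\le t\}$ and $\{x\ll t\}$, and $|\omega|$ for the number of points. A point process $N$ is a random configuration, taken on the canonical space unless stated otherwise. Its natural filtration is $\mathcal F(t)=\sigma(N_t)$.

**Definition 3.1** The *vertex* $v(\gamma)$ of a nonzero finite configuration $\gamma$ is the coordinatewise maximum of its locations, and $v(0)=0$. Its *interior* and *boundary* are
$$\gamma^\circ=\gamma_{v(\gamma)-},\qquad \partial\gamma=\gamma-\gamma^\circ .$$
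A *corner* is a nonzero finite configuration with empty interior, and $\mathbf B$ is the set of corners. The *pasts* of $\omega$ are the elements of $\mathcal C(\omega)=\{\omega_t:t\in\mathbf R_+^d\}$. The *corner process* of $N$ is
$$J=\sum_{0\ne\gamma\in\mathcal C(N)}\delta_{\partial\gamma}.$$

We make a few observations.

- The map $\gamma\mapsto(\gamma^\circ,\partial\gamma)$ is a bijection from the nonzero finite configurations onto the pairs $(\alpha,\beta)$ with $\beta\in\mathbf B$ and $v(\alpha)\ll v(\beta)$.
- A past is determined by its vertex, since $\gamma=N_{v(\gamma)}$. Thus $J$ is a marked point process on $\mathbf T$, each corner being located at its vertex. For a measure $\mu$ on $\mathbf B$ and $D\subseteq\mathbf T$, the symbols $\mu(D)$, $\mu|_D$ and $\int_D$ will refer to the set $\{\beta:v(\beta)\in D\}$.
- If $d=2$ and no two points share a coordinate, the corners of $N$ are its points and its incomparable pairs. Their vertices are the exposed points of the stopping sets $\xi_k(N)$ of [5].

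**Lemma 3.2** *For each $n$, at most $d|\omega_t|^{d-1}$ nonzero pasts $\gamma$ of $\omega_t$ have $|\gamma^\circ|=n$.*

**Proof.** All vertices lie in the grid spanned by the coordinates of the points of $\omega_t$. This grid is covered by at most $d|\omega_t|^{d-1}$ diagonals, each a chain for $\ll$. If two pasts satisfy $v(\gamma)\ll v(\eta)$, then $|\eta^\circ|\ge|\gamma|>|\gamma^\circ|$. So each diagonal contributes at most one past. □

For $L\subseteq\{1,\dots,d\}$, obtain $\gamma^L$ from $\gamma$ by deleting the points $x$ with $x_i=v_i(\gamma)$ for some $i\in L$. Then $\gamma^\circ\le\gamma^L\le\gamma$, and $\gamma^L$ is a past whenever $\gamma$ is. For $\gamma\neq0$ and $\beta\in\mathbf B$ define
$$\Delta f(\gamma)=\sum_L(-1)^{|L|}f(\gamma^L),\qquad \chi(\beta)=\sum_L(-1)^{|L|}I(\beta^L=0).$$

**Lemma 3.3** *For every function $f$ of finite configurations,*
$$f(\omega_t)=f(0)+\sum_{0\ne\gamma\in\mathcal C(\omega),\ v(\gamma)\le t}\Delta f(\gamma).\tag{1}$$
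*The same holds for $\omega_{t-}$, with $v(\gamma)\ll t$.*

**Proof.** On $A_t$, the function $u\mapsto f(\omega_u)-f(0)$ vanishes near the axes and is a step function on the grid of the preceding proof. Telescope in each coordinate. The value at $t$ is then a sum, over the grid points $s$, of $\sum_L(-1)^{|L|}f(\omega_{s,L})$, where $\omega_{s,L}$ is $\omega_s$ without the points having $x_i=s_i$ for some $i\in L$. If for some $i$ no point of $\omega_s$ has $x_i=s_i$, these terms cancel in pairs. Otherwise $s=v(\omega_s)$, and their sum is $\Delta f(\omega_s)$. For the last statement apply (1) to $\omega_{t-}$. □

## 4 The corner compensator

Let
$$m(g)=E\sum_{\gamma\in\mathcal C(N)}g(\gamma)$$
be the mean measure of the pasts, so that $m\{0\}=1$. Through §6 we assume that

**(M)** $\quad m\{\gamma\neq0:|\gamma^\circ|\le n,\ v(\gamma)\le t\}<\infty$ for all $n$ and $t$.

By Lemma 3.2, (M) holds if $E|N_t|^{d-1}<\infty$ for all $t$. In the plane this is the usual assumption of a finite mean measure. Let $\mathcal H_{n,t}$ be the space of bounded Borel functions that vanish outside the set in (M).

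For a random measure $\Lambda$ on $\mathbf B$, write
$$\langle h,\Lambda\rangle=\int h(N_{v(\beta)-}+\beta)\,\Lambda(d\beta).$$
In particular, $\langle h,J\rangle$ is the sum of $h$ over the nonzero pasts of $N$.

**Definition 4.1** A random measure $\tilde J$ on $\mathbf B$ is a *corner compensator* of $N$ if:

(i) it is predictable, meaning that there is a finite Borel kernel $a$ such that, almost surely, $\tilde J|_{A_t}=a(N_{t-},t,\cdot)$ for all $t$;

(ii) $E\langle h,\tilde J\rangle=E\langle h,J\rangle$ for every Borel $h\ge0$.

Two laws *have the same corner compensator* if one kernel $a$ serves for both.

**Comment 4.2** These are the standard notions. The predictable $\sigma$-field is generated by the sets $F\times(s,t]$ with $F\in\mathcal F(s)$, or equivalently by the map $(\omega,t)\mapsto(\omega_{t-},t)$. When $EJ(A_t)<\infty$ for all $t$, condition (ii) says that $t\mapsto(J-\tilde J)|_{A_t}(B)$ is a weak martingale for every Borel $B\subseteq\mathbf B$. If no two points share a coordinate, the restriction of $\tilde J$ to one-point corners is the weak compensator of $N$.

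## 5 Pasts and their avoidance probabilities

In one dimension we condition on the first $n$ jumps. Here we condition on $\alpha$ being a past. By (M), $m$ is $\sigma$-finite, so there is a probability kernel $P^\alpha$ such that
$$E\sum_{\alpha\in\mathcal C(N)}g(\alpha,N)=\int m(d\alpha)\,E^\alpha g(\alpha,N),\qquad g\ge0.\tag{2}$$
We use (2) to pass between statements that hold almost surely for all pasts and statements that hold $P^\alpha$-almost surely for $m$-almost every $\alpha$.

Define
$$\xi_\alpha=\{s\gg v(\alpha):N_{s-}=\alpha\},\qquad p_\alpha(t)=P^\alpha(N_t=\alpha),\qquad q_\alpha=E^\alpha\big[J|_{\xi_\alpha}\big].$$
The sets $\xi_\alpha$, $\alpha\in\mathcal C(N)$, partition $\mathbf T$. If $u\in\xi_\alpha$ then $(v(\alpha),u]\subseteq\xi_\alpha$, and $\xi_\alpha\cap A_t$ is a finite union of such boxes.

The *conditional avoidance probability* $p_\alpha$ is right continuous. For $s\gg v(\alpha)$, its limit from the strict past is $p_\alpha(s-)=P^\alpha(s\in\xi_\alpha)$. By (2),
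$$P(N_t\in d\alpha)=m(d\alpha)p_\alpha(t),\qquad m(d\gamma)=m(d\alpha)q_\alpha(d\beta)\quad\text{for }(\alpha,\beta)=(\gamma^\circ,\partial\gamma).\tag{3}$$
By (M), after a change on an $m$-null set, $q_\alpha(A_t)<\infty$ for all $\alpha$ and $t$. Also by (2), condition (ii) of Definition 4.1 is equivalent to
$$E^\alpha\big[\tilde J|_{\xi_\alpha}\big]=q_\alpha\quad\text{for }m\text{-almost every }\alpha.\tag{4}$$

Split the orthant $\{s\gg v(\alpha)\}$ into
$$R_\alpha=\{s:p_\alpha(s-)>0\},\qquad Z_\alpha=\{s:p_\alpha(s-)=0\}.$$
The set $Z_\alpha$ is an upper set. In contrast to one dimension, it may carry corners. For example, let $s$ be uniform on the segment from $(1,2)$ to $(2,1)$, and let $N$ have the two points $(\frac12,s_2)$ and $(s_1,\frac12)$. Their join $s$ lies in $Z_0$.

**Definition 5.1** $N$ is *regular* if $q_\alpha(Z_\alpha)=0$ for $m$-almost every $\alpha$.

**Lemma 5.2**

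(a) *$R_\alpha$ is a countable union of boxes $(v(\alpha),t]$ with $t\in R_\alpha$.*

(b) *Let $d=2$. Almost surely, for every past $\alpha$ and every $s\in\xi_\alpha\cap Z_\alpha$, the process has a point on each of the edges $\{s_1\}\times(0,s_2)$ and $(0,s_1)\times\{s_2\}$. Hence $s$ is the vertex of a corner $\beta$ of $N$, and $\chi(\beta)=1$.*

(c) *$N$ is regular if $d=1$, if its locations lie in a fixed countable set, or if each $N_t$ has Janossy densities with respect to the product of Lebesgue measure and a $\sigma$-finite measure on the marks.*

**Proof.** (a) Let $Q$ consist of the positive rationals and of the numbers that, with positive $P^\alpha$-probability, are a coordinate of some point. This set is countable. For $s\in R_\alpha$, choose $t^k\in Q^d$ decreasing to $s$, with $t^k_i=s_i$ whenever $s_i\in Q$. Almost surely $N_{t^k-}=N_{s-}$ for large $k$. Therefore $t^k\in R_\alpha$ for large $k$.

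(b) For rational $r$, let $z_\alpha(r)=\inf\{u:(r,u)\in Z_\alpha\}$. Let $D_\alpha$ consist of the points $(r,u)\in Z_\alpha$ with $r$ rational and $u$ either rational or equal to $z_\alpha(r)$. This set is countable and is enumerated measurably in $\alpha$. By the definition of $Z_\alpha$ and (2), almost surely $\xi_\alpha\cap D_\alpha=\emptyset$ for all pasts $\alpha$.

Suppose that $s\in\xi_\alpha\cap Z_\alpha$ and that there is no point on $\{s_1\}\times(0,s_2)$. Then $(r,s_2)\in\xi_\alpha\cap Z_\alpha$ for some rational $r>s_1$. Either $s_2=z_\alpha(r)$, or there is a rational $u\in(z_\alpha(r),s_2)$. Both cases produce a point of $\xi_\alpha\cap D_\alpha$, a contradiction. The other edge is treated in the same way. Since both edges carry points, $\beta^L=0$ only for $L=\{1,2\}$.

(c) Under $P^\alpha$, the set $\xi_\alpha$ almost surely misses any given countable subset of $Z_\alpha$. This settles the countable case. Using the rational points, it also shows that $\xi_\alpha\cap Z_\alpha$ lies in the boundary of $Z_\alpha$, which settles the case $d=1$.

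In general, the boundary of an upper set is Lebesgue null, since it meets each line of direction $(1,\dots,1)$ at most once. Every past equals $N_t$ for some rational $t$, so $m$ has densities if the Janossy measures do. The image of $q_\alpha$ under $v$ is then absolutely continuous for almost every $\alpha$, and $q_\alpha(Z_\alpha)=0$. □

For $d=2$, part (b) shows that the image of $q_\alpha|_{Z_\alpha}$ under $v$ is
$$c_\alpha=E^\alpha\sum_{s\in\xi_\alpha\cap Z_\alpha}\delta_s .$$
Disintegrating $m$ with respect to $(\gamma^\circ,v(\gamma))$ gives a Borel probability kernel $r(\alpha,s,\cdot)$, carried by the corners with vertex $s$, such that for almost every $\alpha$,
$$q_\alpha|_{Z_\alpha}=\int c_\alpha(ds)\,r(\alpha,s,\cdot).\tag{5}$$

## 6 The compensator of an arbitrary point process

The argument for the main result has four points.

1. On $R_\alpha$, the hazard $q_\alpha/p_\alpha$ compensates $J$. In the plane the vertices in $Z_\alpha$ are predictable, and only their marks need compensating.
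2. Every predictable compensator has this form.
3. Lemma 3.3 gives a Volterra equation for $p_\alpha$. Its forcing term involves only pasts whose interiors have fewer than $|\alpha|$ points.
4. These equations can be solved uniquely, by induction on $|\alpha|$.

**Theorem 6.1** *Let $N$ be a point process on $\mathbf R_+^d$ satisfying (M). Assume that $d=2$ or that $N$ is regular. Then $N$ has a corner compensator. It is almost surely unique, and has the regenerative form*
$$\tilde J(d\beta)=\sum_{\alpha\in\mathcal C(N)}\Big[I\big(v(\beta)\in\xi_\alpha\cap R_\alpha\big)\frac{q_\alpha(d\beta)}{p_\alpha(v(\beta)-)}+\sum_{s\in\xi_\alpha\cap Z_\alpha}r(\alpha,s,d\beta)\Big],\tag{6}$$
*the inner sum being omitted in the regular case. If two laws satisfying these hypotheses have the same corner compensator, then they are equal.*

**Comment 6.2** For $d=1$ this is Jacod's formula and his uniqueness theorem. The characterization is local: applying it to $N_T$ shows that $\tilde J|_{A_T}$ determines the law of $N_T$.

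In the regular case, put $\nu_\alpha=q_\alpha/p_\alpha(v(\cdot)-)$. Peel a configuration into $\gamma=\gamma_k,\dots,\gamma_0=0$, where $\gamma_{j-1}=\gamma_j^\circ$ and $\beta_j=\partial\gamma_j$. Then (3) gives the likelihood in its familiar form:
$$P(N_t\in d\gamma)=p_\gamma(t)\prod_{j=1}^k p_{\gamma_{j-1}}(v(\beta_j)-)\,\nu_{\gamma_{j-1}}(d\beta_j).$$

**Proof of Theorem 6.1.**

*Point 1.* Let $\tilde J$ be given by (6). By Fubini's theorem, the $P^\alpha$-mean of the first term in brackets is $q_\alpha|_{R_\alpha}$. In the plane, (5) shows that the mean of the second is $q_\alpha|_{Z_\alpha}$. In the regular case the latter measure is zero. Thus (4) holds.

By (M), for each $n$ the pasts with $n$ points contribute finite expected mass to $A_t$. Only finitely many $n$ occur in $A_t$, so $\tilde J(A_t)<\infty$ almost surely.

For $s\le t$, the configuration $N_{s-}$ is a function of $N_{t-}$. Hence the restriction of the first terms to $A_t$ is a Borel function of $(N_{t-},t)$. Now let $s\le t$ contribute to the second terms. By Lemma 5.2(b), each $s_i$ is either $t_i$ or the $i$th coordinate of a point of $N_{t-}$. We may therefore sum over this finite grid, retaining the points with $s\in Z_{N_{s-}}$. This again gives a Borel function of $(N_{t-},t)$. Setting the resulting kernel equal to zero where its mass is infinite proves (i).

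*Point 2.* Let $\tilde J$ be any corner compensator, with kernel $a$. Fix $\alpha$ outside a null set, so that (4) holds and the identity in (i) holds $P^\alpha$-almost surely.

Let $t\in R_\alpha$ and $\lambda=a(\alpha,t,\cdot)|_{(v(\alpha),t]}$. There is at least one realization that satisfies (i) and has $t\in\xi_\alpha$. For it, $N_{u-}=\alpha$ throughout $(v(\alpha),t]$. Consequently
$$a(\alpha,u,\cdot)|_{(v(\alpha),u]}=\lambda|_{(v(\alpha),u]}\quad\text{for all }u\in(v(\alpha),t].\tag{7}$$
This is a deterministic statement about $a$.

For any realization satisfying (i), it follows that $\tilde J=\lambda$ on each box $(v(\alpha),u]$ with $u\in\xi_\alpha\cap A_t$. Finitely many such boxes cover $\xi_\alpha\cap A_t$, so $\tilde J|_{\xi_\alpha\cap A_t}=\lambda|_{\xi_\alpha}$. Since $\lambda$ is finite, (4) and Fubini's theorem give
$$q_\alpha(d\beta)=p_\alpha(v(\beta)-)\,\lambda(d\beta)\quad\text{on }A_t.\tag{8}$$
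By Lemma 5.2(a), $\tilde J$ agrees with (6) on $\xi_\alpha\cap R_\alpha$.

In the regular case, $\tilde J(\xi_\alpha\cap Z_\alpha)$ has mean zero and so vanishes. In the plane, $\xi_\alpha\cap Z_\alpha$ is locally finite, and at each of its points $\tilde J|_{\{s\}}=a(\alpha,s,\cdot)|_{\{s\}}$. Thus (4) gives
$$q_\alpha|_{Z_\alpha}=\int c_\alpha(ds)\,a(\alpha,s,\cdot)|_{\{s\}}.\tag{9}$$
Comparing with (5), we have $a(\alpha,s,\cdot)|_{\{s\}}=r(\alpha,s,\cdot)$ for $c_\alpha$-almost every $s$. The equality therefore holds almost surely at every $s\in\xi_\alpha\cap Z_\alpha$. This proves uniqueness.

*Point 3.* Let $f$ be bounded and vanish outside $\{|\alpha|=n\}$. If $|\gamma^\circ|>n$, then $\Delta f(\gamma)=0$. If $|\gamma^\circ|=n$, then only the terms with $\gamma^L=\gamma^\circ$ contribute, and $\Delta f(\gamma)=\chi(\partial\gamma)f(\gamma^\circ)$. By (M) we may take expectations in (1). Using (3), we obtain
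$$\int f(\alpha)\Big[p_\alpha(t)-\int_{A_t}\chi\,dq_\alpha\Big]m(d\alpha)=f(0)+\int_{\gamma\ne0,\ |\gamma^\circ|<n,\ v(\gamma)\le t}\Delta f\,dm.\tag{10}$$

*Point 4.* Let $P'$ be a second law with the same kernel $a$, and mark its quantities with primes. We prove by induction that $m=m'$ on $\{\gamma\ne0:|\gamma^\circ|<n\}$. For $n=0$ there is nothing to prove.

Assume the claim for $n$. Since $|\alpha^\circ|<|\alpha|$ for $\alpha\neq0$, and $m\{0\}=m'\{0\}$, we have $m=m'$ on $\{|\alpha|=n\}$. The right side of (10) is the same for both laws. Hence, for almost every $\alpha$ with $n$ points,
$$p_\alpha(t)-p'_\alpha(t)=\int_{A_t}\chi\,d(q_\alpha-q'_\alpha).$$
This holds first for all rational $t$, and then for all $t$ by right continuity. Fix such an $\alpha$, outside the exceptional sets for both laws, and drop it from the notation. With $w(s)=p(s-)-p'(s-)$,
$$w(s)=\int_{v(\beta)\ll s}\chi\,d(q-q'),\qquad s\gg v(\alpha).\tag{11}$$

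Let $t\in R$, and let $\lambda$ be as in point 2. Since (7) concerns only $a$, the derivation of (8) is also valid under $P'$, with the same $\lambda$. Thus
$$w(s)=\int_{v(\beta)\ll s}\chi(\beta)\,w(v(\beta))\,\lambda(d\beta),\qquad s\in(v(\alpha),t].$$
Iterate this $k$ times, using $|w|\le1$ and $|\chi|\le2^d$. At most one ordering of $k$ given vertices is a chain for $\ll$, so
$$|w(s)|\le\frac{(2^d\lambda(\mathbf B))^k}{k!}\longrightarrow0 .$$
Therefore $t\in R'$, and $q=q'$ on $A_t$. The roles of the two laws can be exchanged. It follows that $R=R'$, that $w\equiv0$, and, by Lemma 5.2(a), that $q=q'$ on $R$.

In the regular case this gives $q=q'$. In the plane, (11) and $w\equiv0$ show that the image of $\chi\cdot(q-q')$ under $v$ vanishes. By Lemma 5.2(b), $\chi=1$ almost everywhere on $Z$ for both $q$ and $q'$. Hence $c=c'$, and (9) gives $q=q'$ on $Z$ as well.

By (3), $m=m'$ on $\{\gamma\neq 0:|\gamma^\circ|=n\}$, which completes the induction. We have also shown that $p_\alpha=p'_\alpha$ for almost every $\alpha$. By (3) again, $N_t$ has the same law under $P$ and $P'$ for every $t$. □

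As in one dimension [9], uniqueness of the law gives a representation theorem.

**Corollary 6.3** *Under the hypotheses of Theorem 6.1, the variables $\langle h,J-\tilde J\rangle$, $h\in\bigcup_{n,t}\mathcal H_{n,t}$, are dense in the space of centred elements of $L^1(P)$.*

**Proof.** These variables form a linear space. If it is not dense, the Hahn–Banach theorem gives a nonzero centred $g$, with $|g|\le\frac12$, that is orthogonal to it. The law $P'=(1+g)P$ satisfies (M) and has corner compensator $\tilde J$. Moreover, $m'$ is equivalent to $m$, and $P'^\alpha$ is equivalent to $P^\alpha$ for almost every $\alpha$. So $P'$ is regular if $P$ is. Theorem 6.1 gives $g=0$, a contradiction. □

**Examples.**

1. *The (F4) case.* Let $N$ be planar and strictly simple. Suppose that $N-\Lambda$ is a strong martingale, with $\Lambda$ increasing, continuous and adapted. This is the situation of [5, Theorem 7.1] with trivial initial $\sigma$-field. Then $\Lambda$ also compensates $N$ as a marked point process, with either coordinate as time.

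   Consider the sum of $h(N_{(x\vee y)-}+\delta_x+\delta_y)$ over pairs of points with $x_1<y_1$ and $y_2<x_2$. In its expectation we may replace $N(dy)$ by $\Lambda(dy)$, taking the first coordinate as time. We may then replace $N(dx)$ by $\Lambda(dx)$, taking the second. Hence $\tilde J$ equals $\Lambda$ on single points and $\Lambda(dx)\Lambda(dy)$ on such pairs. The characterization in [5] follows.

2. *The single jump process.* Let $N$ have one point $\tau$, with continuous distribution function $F$. Then $J=N$ and
$$\tilde J(ds)=I(\tau\not\ll s)\,\frac{F(ds)}{1-F(s)}.$$
Thus $dF/(1-F)$ does determine $F$ among such laws. The remark to the contrary in [5, §3] is correct for the other hazard considered there, $dF(s)/P(\tau\ge s)$.

## 7 Which hazards give compensators

**Definition 7.1** A *hazard* is a kernel $\nu_\alpha(d\beta)$ from the finite configurations to $\mathbf B$, with $\nu_\alpha$ carried by $\{v(\beta)\gg v(\alpha)\}$. It defines the measure
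$$\nu^N=\sum_{\alpha\in\mathcal C(N)}\nu_\alpha|_{\xi_\alpha}.$$
The hazard is *bounded* if $\sup_{|\alpha|\le n}\nu_\alpha(A_t)<\infty$ for all $n$ and $t$. It is *dominated* by a measure $\rho$ on $\mathbf T$, finite on each $A_t$, if $\nu_\alpha(D)\le\rho(D)$ for all $\alpha$ and all Borel $D\subseteq\mathbf T$. We say that $\nu$ *compensates* $N$ if $\nu^N$ is a corner compensator of $N$.

Let $\nu$ be bounded. Then $\nu^N$ is predictable. Define $Kh(0)=\int h\,d\nu_0$ and, for $\gamma\ne0$,
$$Kh(\gamma)=\sum_L(-1)^{|L|}\int_{v(\beta)\gg v(\gamma)}h(\gamma^L+\beta)\,\nu_{\gamma^L}(d\beta).$$
Expand $I(N_{v(\beta)-}=\alpha)$ by Lemma 3.3, integrate against $h(\alpha+\beta)\nu_\alpha(d\beta)$, and sum over the pasts $\alpha$. For bounded $h$ vanishing outside $\{v\le t\}$, this gives the pathwise identity
$$\langle h,\nu^N\rangle=\sum_{\gamma\in\mathcal C(N)}Kh(\gamma).\tag{12}$$

If $h\in\mathcal H_{n,t}$, then so is the restriction of $Kh$ to nonzero configurations. Moreover, with $C=\sup_{|\alpha|\le n}\nu_\alpha(A_t)$,
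$$\|K^kh\|_\infty\le\frac{\big((n+1)2^dC\big)^k}{k!}\,\|h\|_\infty .\tag{13}$$

To see this, write $K^kh$ as a signed sum of at most $2^{dk}$ iterated integrals. In each one, $\beta_j$ is integrated against $\nu_{\alpha_j}$, where $\alpha_{j+1}=\alpha_j+\beta_j^{L_j}$, $|\alpha_k|\le n$, and $v(\beta_1)\ll\dots\ll v(\beta_k)\le t$. Suppose that exactly $k_i$ of the $\alpha_j$ have $i$ points. These $\alpha_j$ are consecutive and equal, so the corresponding integrations contribute at most $C^{k_i}/k_i!$. Summing over $k_0+\dots+k_n=k$ gives (13).

If $\nu$ is dominated, the same expansion gives, for all bounded $h$ vanishing outside $\{v\le t\}$,
$$\|K^kh\|_\infty\le\frac{\big(2^d\rho(A_t)\big)^k}{k!}\,\|h\|_\infty .\tag{14}$$

By (13), the Péano series
$$\mu(h)=\sum_{k\ge1}K^kh(0)\tag{15}$$
defines a finite signed measure on each of the sets in (M).

We also need a converse to Lemma 3.3. It does not assume (M).

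**Lemma 7.2** *Let $\sigma$ be a signed measure on the nonzero finite configurations, with finite variation on each set $\{v\le t\}$. Suppose that*
$$Ef(N_t)=f(0)+\int_{v\le t}\Delta f\,d\sigma$$
*for all $t$ and all bounded Borel $f$. Then $m=\sigma$ on the nonzero configurations.*

**Proof.** Partition $A_t$ into $2^{kd}$ congruent half-open cells $D$, with upper vertices $t_D$. For bounded $h$, put $h_D=hI(v\in D)$ and $S_k=\sum_Dh_D(N_{t_D})$. Then $S_k$ is the sum of $h$ over some of the nonzero pasts of $N_t$, and over all of them when $k$ is large.

If $v(\gamma)\le t_D$ and $\Delta h_D(\gamma)\ne0$, then $v(\gamma)\in D$. Therefore
$$ES_k=\int_{v\le t}\Delta h_{D(\gamma)}(\gamma)\,\sigma(d\gamma),$$
where $D(\gamma)$ is the cell containing $v(\gamma)$. Since $v(\gamma^L)\ne v(\gamma)$ for $L\ne\emptyset$, the integrand converges boundedly to $h(\gamma)$. Fatou's lemma with $h=1$ gives $EJ(A_t)<\infty$. Dominated convergence then gives the result. □

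**Theorem 7.3** *A bounded hazard $\nu$ compensates a point process with $EJ(A_t)<\infty$ for all $t$ if and only if, for every $t$:*

(a) *the measure $\mu$ in (15) has finite variation on $\{v\le t\}$;*

(b) *the signed measure $\Pi_tf=f(0)+\int_{v\le t}\Delta f\,d\mu$ is nonnegative.*

*In that case $\Pi_t$ is the law of $N_t$. If $\nu$ is dominated, then (a) holds automatically, and $EJ(A_t)\le\rho(A_t)$ for any process it compensates.*

**Proof.** Let $m^+$ denote the restriction of $m$ to nonzero configurations. By (12), $\nu$ compensates a process with $EJ(A_t)<\infty$ exactly when
$$m^+(h)=Kh(0)+m^+(Kh)\quad\text{for all }h\in\textstyle\bigcup_{n,t}\mathcal H_{n,t}.\tag{16}$$
If (16) holds, then iteration and (13) give $m^+=\mu$. This proves (a). Lemma 3.3 then identifies $\Pi_t$ as the law of $N_t$, which proves (b).

Conversely, assume (a) and (b). Since $\Delta1=0$, each $\Pi_t$ is a probability measure. Let $u\le t$ and $g(\alpha)=f(\alpha_u)$. If $v_i(\gamma)>u_i$ for some $i$, the terms of $\Delta g(\gamma)$ cancel in pairs. Otherwise $\Delta g(\gamma)=\Delta f(\gamma)$. Hence $\Pi_tg=\Pi_uf$.

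Kolmogorov's theorem now gives a point process for which $N_t$ has law $\Pi_t$ for every $t$. By Lemma 7.2, $m^+=\mu$, and the series (15) satisfies (16). The last assertion follows from (14) and the bound $\nu^N(A_t)\le\rho(A_t)$. □

**Comment 7.4** Condition (a) excludes explosion. Condition (b) replaces Jacod's requirement that atoms have mass at most one, but in the plane it restricts continuous hazards too.

Let $\nu_0$ be $\theta$ times Lebesgue measure on the one-point corners in the unit square, and let $\nu_\alpha=0$ for $\alpha\neq0$. Put $\varphi(z)=\sum_{k\geq0}(-z)^k/(k!)^2$. For $t$ in the square, $\Pi_t$ gives mass $\varphi(\theta t_1t_2)$ to the empty configuration and has density $\theta\varphi(\theta x_1x_2)$ on single points. So this hazard gives a compensator exactly when $\theta$ does not exceed the first zero of $\varphi$, which is $1.4457\ldots$.

## 8 Convergence of point processes

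In this section the approximating processes may be defined on any probability space. We say that a random measure $\Lambda$ *balances* a process if it satisfies condition (ii) of Definition 4.1 for that process. A compensator of the corner process in any filtration to which the process is adapted has this property.

**Theorem 8.1** *Let $\nu$ be dominated by $\rho$ and compensate $N$. If $\Lambda$ balances $N'$, then*
$$\sup_F|P(N'_t\in F)-P(N_t\in F)|\le2^{d-1}e^{2^d\rho(A_t)}\,E\big[|\Lambda-\nu^{N'}|(A_t)\big].$$

**Proof.** For bounded $f$, let $h_0=I(v\le t)\Delta f$ and $h=\sum_{k\ge0}K^kh_0$, both regarded as functions of nonzero configurations. By (14),
$$\|h\|_\infty\le2^de^{2^d\rho(A_t)}\|f\|_\infty .$$
We have $h-Kh=h_0$ and $f(0)+Kh(0)=\Pi_tf$. Thus (1) and (12) give, for every realization of $N'$ with corner process $J'$,
$$f(N'_t)=\Pi_tf+\langle h,J'-\nu^{N'}\rangle .$$
We may assume that the right side of the asserted bound is finite. Take expectations, replace $J'$ by $\Lambda$, and choose $f=I_F-\frac12$. □

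For weak convergence we omit marks and restrict all configurations and hazards to a fixed rectangle $A_T$. Configurations of different sizes are put at distance one. For equal sizes, the distance is the largest displacement in an optimal matching, truncated at one. Let $\|\cdot\|_{BL}$ be the corresponding dual bounded Lipschitz norm for measures on $\mathbf B$. Call a corner *generic* if no two of its points have the same $i$th coordinate, for any $i$.

**Theorem 8.2** *Let $\nu$ be a hazard carried by generic corners and dominated by a measure $\rho$ that charges no hyperplane $\{s_i=c\}$. Assume that $\omega\mapsto\nu^\omega$ is weakly continuous. If $\Lambda^n$ balances $N^n$ and*
$$E\|\Lambda^n-\nu^{N^n}\|_{BL}\to0,$$
*then $\nu$ compensates a point process $N$, and $N^n$ converges in law to $N$.*

**Proof.** Let $J^n$ be the corner process of $N^n$. A generic corner has at most $d$ points. Testing the hypothesis on bounded Lipschitz functions therefore gives
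$$\limsup_n EJ^n(A_T)\le\rho(A_T),\qquad EJ^n\{|\beta|>d\}\to0,$$
$$\limsup_n EJ^n\{\min_iv_i\le\varepsilon\}\le\rho\{s\le T:\min_is_i\le2\varepsilon\}.$$
Each point $x$ of $N^n$ belongs to a corner with vertex $x$. These estimates thus control both the number of points and their distance from the axes, and $(N^n)$ is tight.

Let $N$ be a subsequential limit. Along the subsequence, $(N^n,\Lambda^n)$ converges in law to $(N,\nu^N)$. By Skorokhod's representation, we may assume that it converges almost surely. For bounded continuous $f$, Lemma 3.3 gives
$$Ef(N^n_t)=f(0)+E\int_{A_t}\sum_L(-1)^{|L|}f\big(N^n_{v(\beta)-}+\beta^L\big)\,\Lambda^n(d\beta).$$

Regard the integrand, including the indicator of $A_t$, as a function of $(\omega,\beta)$. It is continuous at $(N,\beta)$ when $\beta$ is generic and $v(\beta)$ shares no coordinate with $t$ or with a point of $N$. This is the case for $\nu^N$-almost every $\beta$. The integrals therefore converge almost surely. They are uniformly integrable, because
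$$\Lambda^n(A_T)\le\rho(A_T)+\|\Lambda^n-\nu^{N^n}\|_{BL}.$$
The left side converges to $Ef(N_t)$ provided that the coordinates of $t$ avoid a countable set. Hence
$$Ef(N_t)=f(0)+E\langle I(v\le t)\Delta f,\nu^N\rangle .$$
This extends to all $t$ by right continuity, and to bounded Borel $f$ because both sides are finite measures in $f$.

By Lemma 7.2, $\nu$ compensates $N$. By Theorem 7.3, all subsequential limits have the same law. □

Now let $\Gamma$ be a measure on $\mathbf T$ that is finite on each $A_t$ and charges no hyperplane $\{s_i=c\}$. Define a measure on $\mathbf B$ by
$$\pi_\Gamma(g)=\sum_{k=1}^d\frac1{k!}\int (gI_{\mathbf B})(\delta_{x^1}+\dots+\delta_{x^k})\,\Gamma(dx^1)\cdots\Gamma(dx^k).$$

**Corollary 8.3** *$N$ is Poisson with mean measure $\Gamma$ if and only if $\pi_\Gamma$ balances $N$. If $\Lambda^n$ balances $N^n$ and $E\|\Lambda^n-\pi_\Gamma\|_{BL}\to0$ on $A_T$, then $N^n_T$ converges in law to the restriction of this Poisson process.*

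**Proof.** The corners of the Poisson process are almost surely generic. A $k$-tuple of its points forming an element $\beta$ of $\mathbf B$ is counted by $J$ exactly when no other point lies on the upper faces of $A_{v(\beta)}$. For fixed $\beta$, these faces are almost surely empty. The multivariate Mecke formula thus gives $E\langle h,J\rangle=E\langle h,\pi_\Gamma\rangle$.

The hazard $\nu_\alpha=\pi_\Gamma|_{\{s\gg v(\alpha)\}}$ is dominated by the image of $\pi_\Gamma$ under $v$, and has $\nu^\omega\equiv\pi_\Gamma$. Apply Theorems 8.1 and 8.2. □

**Comment 8.4** In the plane, Watanabe's theorem therefore takes the following form. A strictly simple process is Poisson if and only if its points have weak compensator $\Gamma$ and its incomparable pairs have weak compensator $\Gamma\otimes\Gamma$. Unlike the Poisson limit theorems based on *-compensators [6, Theorem 8.2.2], Corollary 8.3 conditions only on the past rectangle.

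Order $d$ cannot be omitted. Let $d\geq2$, and let $\Gamma$ be Lebesgue measure on the union of the boxes
$$B_i=\{x\in\mathbf T:2<x_i<3,\ x_j<1\text{ for }j\ne i\},\qquad i=1,\dots,d.$$
Multiply the Poisson law by $1+\prod_i\psi(N(B_i))$, where $|\psi|\le1$ and $\psi$ is nonzero and centred under the Poisson(1) distribution. The new process is not Poisson, but its restriction to each region $\{x_i<1\}$ is. A corner with fewer than $d$ points misses some $B_i$, so its vertex lies in one of these regions. On all such corners the compensator is still $\pi_\Gamma$.

## 9 Conclusion

Once the joins are compensated along with the jump points, Jacod's characterization holds for every planar point process with finite mean measure, in its natural filtration. Several questions remain open.

- Treat processes that are not regular when $d\ge3$. The set $\xi_\alpha\cap Z_\alpha$ may then contain segments, so Lemma 5.2(b) has no direct analogue.
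- Find structural conditions on a hazard that imply the positivity in Theorem 7.3(b), and extend that theorem to unbounded hazards.
- Develop nonparametric estimation under censoring by random lower layers, by inserting an empirical corner hazard in the series (15).
- Extend the construction to general set-indexed processes, with the signs in $\Delta$ replaced by the Möbius function of the lattice of pasts.
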